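# The inversion number of a tournament: NP-completeness, typical value, and a new extremal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inversion number inv(T) of a tournament T is the least number of times one must reverse all arcs inside a vertex set to make T transitive. We prove the conjecture of Bang-Jensen, da Silva and Havet that deciding whether inv(T) ≤ k is NP-complete, and we rule out an approximation scheme unless P = NP. We also determine the inversion number of a random tournament to within two consecutive values. Finally, we improve the upper bound for all n-vertex tournaments from n − log(n+1) to n − (1/4 − o(1)) log² n.

## 1. Introduction

*Inverting* a vertex set in an oriented graph reverses every arc with both ends in that set. The *inversion number* inv, introduced by Belkhechine, Bouaziz, Boudabbous and Pouzet [8], is the least number of inversions that make the graph acyclic. Throughout, logarithms are to base 2 and linear algebra is over $\mathbb F_2$. "With high probability" means with probability tending to 1 as $n\to\infty$.

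### Previous results

*Complexity.* For general oriented graphs, deciding whether the inversion number is at most $k$ is NP-complete. Bang-Jensen, da Silva and Havet [6] proved this for $k=1$, and Alon, Powierski, Savery, Scott and Wilmer [3] for every fixed $k\ge1$. For tournaments, the problem is solvable in time $O_k(n^2)$ by [3]; see [4] for extensions. It was conjectured in [6] that the tournament problem is NP-complete when $k$ is part of the input, and the conjecture is restated in [3].

*Size.* Alon et al. [3] proved that a random $n$-vertex tournament has inversion number at least $n-\sqrt{2n\log n}$ with high probability. They also proved that every $n$-vertex tournament has inversion number at most $n-\log(n+1)$. Aubian et al. [5] independently obtained the same upper bound and a slightly weaker lower bound. To my knowledge, no better upper bound has appeared, even for random tournaments.

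### New results

The first theorem settles the conjecture.

**Theorem 1.** *Given a tournament $T$ and an integer $k$, it is NP-complete to decide whether $\operatorname{inv}(T)\le k$. For some $\gamma>0$, it is NP-hard to approximate $\operatorname{inv}(T)$ within a factor $1+\gamma$. Under the Exponential Time Hypothesis, $\operatorname{inv}(T)$ cannot be computed in time $2^{o(|V(T)|)}$.*

By contrast, minimum feedback arc set in tournaments has a polynomial-time approximation scheme [13].

The second theorem shows that the constant $\sqrt2$ in the lower bound of [3] is sharp for random tournaments, and gives two-point concentration.

**Theorem 2.** *Let $D(n)=\sqrt{2n\log(2n/e)}-\tfrac12$ and fix $\eta>0$. With high probability, a uniformly random $n$-vertex tournament $T$ satisfies*
$$\lfloor D(n)-\eta\rfloor\le n-\operatorname{inv}(T)\le\lfloor D(n)+\eta\rfloor .$$

**Theorem 3.** *Every $n$-vertex tournament $T$ satisfies*
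$$\operatorname{inv}(T)\le n-\tfrac14\log^2n+O(\log n\log\log n).$$

Theorem 3 does not close the extremal problem. The minimum of $n-\operatorname{inv}(T)$ over $n$-vertex tournaments has order between $\log^2 n$ and $\sqrt{n\log n}$, and its true order remains open.

### Method and credit

Duron, Havet, Hörsch and Rambaud [10] study inversions that make a digraph highly connected. They treat $t$ inversions as an assignment of vectors in $\mathbb F_2^t$ to the vertices, with an arc reversed when the scalar product of its ends is 1. This encoding also appears in [3, 5, 16]. They choose the vectors at random, control the resulting bilinear equations by rank estimates, and derive hardness from a covering problem.

We apply the same encoding, in matrix form, to acyclicity. The extra difficulty is that the final transitive order is not prescribed. We handle all orders at once by representing them as closed tours. This representation is in the spirit of the circuit–nullity formula of Cohn and Lempel [9, 17], and we modify tours using Kotzig's segment reversals [14].

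## 2. Matrices and tours

Let $V$ be a set of $n$ vertices. A *signed order* $\sigma=(<,\varepsilon)$ consists of a linear order on $V$ and a vector $\varepsilon\in\mathbb F_2^V$. For a signed order $\sigma$ and a tournament $T$ on $V$, define matrices by
$$(L_\sigma x)_v=\varepsilon_vx_v+\sum_{u<v}x_u,\qquad (A_Tx)_v=\sum_{u\to v}x_u,\qquad M_\sigma=A_T+L_\sigma .$$
Then $M_\sigma$ is symmetric with diagonal $\varepsilon$. Its off-diagonal ones mark the arcs that disagree with $<$. Following [7], put $\operatorname{tmr}(T)=\min_\sigma\operatorname{rk}M_\sigma$. We write $\operatorname{nul}$ for the dimension of the kernel.

**Lemma 4** (see [7]). *We have $\operatorname{tmr}(T)\le\operatorname{inv}(T)\le\operatorname{tmr}(T)+1$. If $\varepsilon\ne0$, then $\operatorname{inv}(T)\le\operatorname{rk}M_\sigma$.*

*Proof.* Inverting sets $X_1,\dots,X_t$ produces the order $<$ exactly when $\sum_i\mathbf 1_{X_i}\mathbf 1_{X_i}^{\top}=M_{(<,\varepsilon)}$ for some $\varepsilon$. This gives the lower bound. By Albert's theorem [1], a symmetric binary matrix of rank $r$ with nonzero diagonal is a sum of $r$ matrices of the form $aa^\top$. If the diagonal is zero, changing one diagonal entry raises the rank by at most one. ∎

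**Lemma 5.** *If $N$ is symmetric and $a^\top x=1$ for some $x\in\ker N$, then $\operatorname{nul}(N+aa^\top)=\operatorname{nul}N-1$.*

*Proof.* We have $a\notin(\ker N)^\perp=\operatorname{im}N$. Hence $Ny=(a^\top y)a$ holds exactly when $Ny=0$ and $a^\top y=0$. ∎

Add an element $\infty$ to $V$, and give each $v\in V\cup\{\infty\}$ two *ports* $v^0,v^1$. Let $P_0$ be the matching formed by the pairs $\{v^0,v^1\}$.

A signed order $\sigma$ describes a tour. It leaves $\infty^1$, visits the vertices in order, and returns to $\infty^0$. It enters $v$ at $v^{\varepsilon_v}$ and leaves at $v^{1+\varepsilon_v}$. Let $P_\sigma$ be the perfect matching that joins each exit port to the next entry port. Then $P_\sigma$ determines $\sigma$, and
$$P_\sigma\cup P_0\ \text{ is a single cycle.}\tag{1}$$

Given any $V\times V$ matrix $A$ and any $(x,c)\in\mathbb F_2^V\times\mathbb F_2$, label the ports by
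$$w(v^i)=c+(Ax)_v+ix_v\quad(v\in V),\qquad w(\infty^1)=c,\qquad w(\infty^0)=c+\sum_ux_u.\tag{2}$$
The map $(x,c)\mapsto w$ is linear and injective.

**Lemma 6.** *The labelling $w$ is constant on every pair of $P_\sigma$ if and only if $(A+L_\sigma)x=0$.*

*Proof.* The equation $((A+L_\sigma)x)_v=0$ says that the entry port of $v$ has label $c+\sum_{u<v}x_u$. The labels of the two ports of $v$ always differ by $x_v$. The claim follows by induction along the tour. ∎

**Corollary 7.** *For each $\sigma$ and each $j\ge1$, at most $(2n+2)^{4j}$ signed orders $\sigma'$ satisfy $\operatorname{rk}(L_\sigma+L_{\sigma'})=j$.*

*Proof.* Take $A=L_\sigma$. By Lemma 6 and a dimension count, (2) gives all labellings that are constant on the pairs of $P_\sigma$. Applying Lemma 6 to $\sigma'$ now shows that $P_\sigma\cup P_{\sigma'}$ has $n+1-j$ components.

Each component is a common pair or contains at least two pairs of $P_{\sigma'}$. Thus $|P_{\sigma'}\setminus P_\sigma|\le2j$, and these pairs determine $\sigma'$. ∎

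## 3. NP-completeness

Let $G$ be a graph with vertices $f_1,\dots,f_m$ and adjacency matrix $B$. Let $\operatorname{mr}(G)$ be the minimum of $\operatorname{rk}(B+D)$ over diagonal matrices $D$. Let $c_2(G)$ be the least number of complete graphs, on subsets of $V(G)$, whose edge sets have symmetric difference $E(G)$.

Define a tournament $T_G$ by taking the transitive tournament with order
$$f_1,\ z_1,\ f_2,\ z_2,\ \dots,\ z_{m-1},\ f_m\tag{3}$$
and reversing the arcs that correspond to edges of $G$.

Interleaved auxiliary vertices were used for particular constructions in [3, 5], and exact inversion numbers of particular families were found in [15, 16]. The next proposition is the main step. It shows, for every graph $G$, that no reordering of $T_G$ lowers the rank.

**Proposition 8.** $\operatorname{mr}(G)=\operatorname{tmr}(T_G)\le\operatorname{inv}(T_G)\le c_2(G)$.

*Proof.* Restoring the order (3) gives $\operatorname{tmr}(T_G)\le\operatorname{mr}(G)$ and $\operatorname{inv}(T_G)\le c_2(G)$. It remains to find, for an arbitrary signed order $\sigma$, a diagonal matrix $D$ with $\operatorname{rk}(B+D)\le r:=\operatorname{rk}M_\sigma$.

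Put $z_0=z_m=\infty$, and partition the ports into $m$ *nodes*
$$Q_i=\{z_{i-1}^1,\ f_i^0,\ f_i^1,\ z_i^0\}.$$
Each node has two $f$-ports and two $z$-ports.

Use (2) with $A=A_{T_G}$. Let $y_i=x_{f_i}$, and let $s_i$ be $c$ plus the sum of $x_u$ over the vertices $u$ preceding $f_i$ in (3). The four ports of $Q_i$ then have labels
$$s_i,\qquad s_i+(By)_i,\qquad s_i+(By)_i+y_i,\qquad s_i+y_i,\tag{4}$$
respectively. The map $(x,c)\mapsto(y,s)$ is a linear bijection onto $\mathbb F_2^m\times\mathbb F_2^m$.

Let $U$ be the space of pairs $(y,s)$ whose labelling is constant on each pair of $P_\sigma$. By Lemma 6, $\dim U=2m-r$.

Regard the pairs of $P_\sigma$ as the edges of a 4-regular multigraph $H$ on the nodes, and let $t$ be its number of components. By (4), $(0,s)\in U$ exactly when $s$ is constant on components. Therefore $Y=\{y:(y,s)\in U\text{ for some }s\}$ satisfies
$$\dim Y=2m-r-t.\tag{5}$$

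At each node there are two ways to pair the $f$-ports with the $z$-ports:
$$\{z_{i-1}^1,f_i^{\delta_i}\},\quad\{f_i^{1+\delta_i},z_i^0\}\qquad(\delta_i\in\mathbb F_2).$$
Call the resulting perfect matching $R_\delta$, and put $D=\operatorname{diag}(\delta)$. By (4), the labels in either pair at node $i$ sum to $((B+D)y)_i$. The union $P_\sigma\cup R_\delta$ consists of cycles, where a common pair counts as a cycle of length two.

**Claim.** *We can choose $\delta$ so that every component of $H$ contains at least two of these cycles.*

Components can be treated separately. Suppose that on some component every choice of $\delta$ gives a single cycle. Make any choice and orient the resulting cycle $W$. It visits each node twice. Call a visit *positive* if it enters the node by a $z$-port and leaves by an $f$-port, and *negative* otherwise.

Let the visits to node $i$ be $a\to b$ and $a'\to b'$. If they have the same sign, changing $\delta_i$ creates the pairs $\{a,b'\}$ and $\{a',b\}$, which splits $W$ in two. So, for every choice of $\delta$, every node has one visit of each sign.

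It follows that changing $\delta_i$ creates the pairs $\{a,a'\}$ and $\{b,b'\}$. This reverses a segment of $W$ between the two visits to $i$, and so changes the signs of the visits within that segment. A node with exactly one visit in the segment would then have two visits of the same sign, which is impossible. Hence no two nodes occur on $W$ in the cyclic order $i,j,i,j$.

Let $W_i$ be the segment running from the positive visit to $i$ forward to the negative visit. Its ends are the two $f$-ports of $i$. Choose $i$ so that $W_i$ is shortest. The visits inside $W_i$ form properly nested pairs, one pair for each node visited.

Consider an outermost pair, at a node $j$. Its first visit is negative, since otherwise $W_j$ would be shorter than $W_i$. Thus the stretch from its first visit to its second begins at one $f$-port of $j$ and ends at the other. Replace each such stretch by the pair $\{f_j^0,f_j^1\}$, and close the resulting path with $\{f_i^0,f_i^1\}$. This gives a cycle of $P_\sigma\cup P_0$ that avoids the ports of $\infty$, contradicting (1). The claim follows.

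Choose $\delta$ as in the claim. By connectivity, each component of $H$ has a node shared by two distinct cycles. Take one of these cycles, and let $I\neq\emptyset$ be the set of nodes it visits exactly once.

For $(y,s)\in U$, the labels on this cycle sum to zero, because its ports form a union of pairs of $P_\sigma$. Grouping the same ports into pairs of $R_\delta$ gives
$$\sum_{i\in I}((B+D)y)_i=0.$$
The $t$ sets $I$ obtained in this way are disjoint and nonempty, so $\dim(B+D)Y\le m-t$. By (5),
$$\operatorname{nul}(B+D)\ge(2m-r-t)-(m-t)=m-r .$$
Thus $\operatorname{rk}(B+D)\le r$. ∎

It remains to find hard graphs on which $\operatorname{mr}$ and $c_2$ agree. Closely related rank minimisation problems are known to be NP-hard (see [11]). We give a direct reduction with the exact values we need.

Let $F$ be a graph with edge set $E$ and vertex cover number $\tau$. Construct $G$ from the independent set $V(F)$ by adding two *gadgets* for each edge $uv\in E$. A gadget is a new path $p,a,b,q$ together with the edges $ua$ and $bv$.

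**Lemma 9.** $\operatorname{mr}(G)=c_2(G)=6|E|+2\tau$.

*Proof.* Proposition 8 gives $\operatorname{mr}(G)\le c_2(G)$.

*Upper bound.* Let $S$ be a minimum vertex cover. By symmetry, name the vertices of each gadget so that $u\in S$. The complete graphs on
$$\{p,a\},\qquad\{a,b,q,v\},\qquad\{a,q,v\}$$
have symmetric difference $\{pa,ab,bq,bv\}$. The remaining edges $ua$ form at most $\tau$ stars. Each star is the symmetric difference of two complete graphs. Hence $c_2(G)\le6|E|+2\tau$.

*Lower bound.* List the gadget vertices first and write
$$B+D=\begin{pmatrix}N&C\\ C^\top&D'\end{pmatrix}.$$
Put $R=C^\top(\ker N)\subseteq\mathbb F_2^{V(F)}$ and $\rho=\dim R$. Change basis so that $N=N_0\oplus0$ with $N_0$ invertible, and eliminate using $N_0$. What remains has the form $\begin{pmatrix}0&C_1\\ C_1^\top&*\end{pmatrix}$ with $\operatorname{rk}C_1=\rho$. Therefore
$$\operatorname{rk}(B+D)\ge\operatorname{rk}N+2\rho.$$

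The matrix $N$ is block diagonal, with one block for each gadget. Each block is the adjacency matrix of a four-vertex path plus a diagonal matrix, so it has rank at least 3. Let $E_0$ be the set of edges whose two blocks are both invertible. Then $\operatorname{rk}N\ge6|E|+2|E_0|$.

If $uv\notin E_0$, one of its blocks has a nonzero kernel vector $x$. We have $(x_a,x_b)\ne(0,0)$, since otherwise rows $a$ and $b$ force $x_p=x_q=0$. So $R$ contains a nonzero vector supported in $\{u,v\}$.

Choose $\rho$ coordinates on which the projection of $R$ is injective. The corresponding vertices cover $E\setminus E_0$, so $\tau\le\rho+|E_0|$. Hence $\operatorname{rk}(B+D)\ge6|E|+2\tau$. ∎

**Proof of Theorem 1.** The problem is in NP because $\operatorname{inv}(T)\le|V(T)|+1$. The tournament $T_G$ has $2|V(F)|+16|E|-1$ vertices and can be built in polynomial time. Proposition 8 and Lemma 9 give
$$\operatorname{inv}(T_G)=6|E|+2\tau .$$
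NP-hardness follows from that of Vertex Cover.

On cubic graphs, $\tau$ is NP-hard to approximate within some constant factor greater than 1 [2]. For these graphs $|E|\le3\tau$, so $\operatorname{inv}(T_G)\le20\tau$. A $(1+\gamma)$-approximation to $\operatorname{inv}(T_G)$ therefore gives a $(1+10\gamma)$-approximation to $\tau$.

Finally, under the Exponential Time Hypothesis, Vertex Cover has no algorithm running in time $2^{o(|V(F)|+|E|)}$ [12]. ∎

## 4. Random tournaments

Let $X$ be a uniformly random symmetric $n\times n$ matrix, and put $p_d=2^{-d(d+1)/2}$. We use two standard counts.

- The space $\mathbb F_2^n$ has at most $4\cdot2^{d(n-d)}$ subspaces of dimension $d$.
- For a fixed $d$-dimensional subspace $U$, each possible value of the restriction $X|_U$ has probability $2^{-dn+\binom d2}$.

Together they give
$$\Pr(\operatorname{nul}X\ge d)\le\sum_{\dim U=d}\Pr(XU=0)\le4p_d.\tag{6}$$

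The following lemma will control pairs of signed orders that are close to each other.

**Lemma 10.** *If $\Delta$ is a fixed symmetric matrix of rank $j\ge1$, then*
$$\Pr\big(\operatorname{nul}X=\operatorname{nul}(X+\Delta)=d\big)\le32\,p_d\,2^{-d\min(j,d)/100}.$$

*Proof.* Let $U=\ker X$, $U'=\ker(X+\Delta)$ and $\rho=\dim\Delta U$. Given $\operatorname{nul}X=d$, the space $U$ is uniform among $d$-dimensional subspaces. It lies in a fixed subspace of codimension $h$ with probability at most $2^{-hd}$. For an integer $0\le s\le\min(j,d)$, a union bound over the $s$-dimensional subspaces of $\operatorname{im}\Delta$ gives
$$\Pr(\operatorname{nul}X=d,\ \rho\le s)\le4p_d\cdot4\cdot2^{s(j-s)}2^{-(j-s)d}=16\,p_d\,2^{-(j-s)(d-s)}.\tag{7}$$
For $u\in U$ and $u'\in U'$ we also have
$$u^\top\Delta u'=u^\top Xu'=0.\tag{8}$$

Suppose first that $j\le d$. The form $\Delta$ is nondegenerate on $\mathbb F_2^n/\ker\Delta$, so (8) gives $\dim\Delta U+\dim\Delta U'\le j$. One of these two dimensions is at most $\lfloor j/2\rfloor$. Applying (7) to both $X$ and $X+\Delta$ gives the bound $32p_d2^{-jd/4}$.

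Now suppose that $j>d$. By (7), the case $\rho\le0.9d$ contributes at most $16p_d2^{-d^2/100}$.

In the remaining case, $U\cap U'=U\cap\ker\Delta$ has dimension $d-\rho$. So $U'$ contains a $\rho$-dimensional subspace $W$ with $W\cap U=0$. By (8), $W\subseteq(\Delta U)^\perp$, which leaves at most $4\cdot2^{\rho(n-2\rho)}$ choices of $W$ for each fixed $U$. For each choice,
$$\Pr\big(X|_W=\Delta|_W\ \big|\ XU=0\big)\le2^{-\rho n+d\rho+\binom\rho2}.$$
Since $\rho>0.9d$, the sum over $W$ is at most $4\cdot2^{\rho(d-3\rho/2)}\le4\cdot2^{-0.3d^2}$. Summing over $U$ with (6) shows that this case contributes at most $16p_d2^{-0.3d^2}$. ∎

**Proof of Theorem 2.** Define $d_0>0$ by $d_0(d_0+1)/2=\log(2^nn!)$. Stirling's formula gives $d_0=D(n)+o(1)$. As $\eta$ is arbitrary, it suffices to prove the theorem with $d_0$ in place of $D(n)$.

For a fixed order, a random tournament and random signs, $M_\sigma$ is a uniform symmetric matrix. By (6), the expected number of signed orders with $\operatorname{nul}M_\sigma\ge d$ is at most $4\cdot2^nn!\,p_d$. This is $o(1)$ for $d=\lfloor d_0+\eta\rfloor+1$. Lemma 4 now gives the upper bound on $n-\operatorname{inv}(T)$. This part is the counting argument of [3, 5].

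For the other direction, put
$$d=\lfloor d_0-\eta\rfloor,\qquad\mu=2^nn!\,p_d\ge2^{\eta d},\qquad q=2^{-\binom d2}.$$
Fix a partition $V=I\cup J$ with $|J|=d$. A *scheme* $s$ is a linear order on $V$ together with signs on $I$. It determines the matrices
$$N_s=M_\sigma[I,I],\qquad Y_s=M_\sigma[I,J],$$
and the off-diagonal part $E_s$ of $M_\sigma[J,J]$.

Call $s$ *regular* if its sign vector is nonzero and $N_s$ is invertible. This depends only on $T[I]$. Call $s$ *successful* if it is regular and $E_s+Y_s^\top N_s^{-1}Y_s$ is diagonal.

For a successful scheme, one choice of signs on $J$ makes the Schur complement of $N_s$ zero. The resulting signed order has $\operatorname{nul}M_\sigma=d$, so $\operatorname{inv}(T)\le n-d$ by Lemma 4. We must therefore show that the number $Z$ of successful schemes is positive with high probability.

*First moment.* Given $T[I]$, each regular scheme succeeds with probability $q$, because $E_s$ is uniform and independent of $Y_s$. Put $\lambda=\mathbb E(Z\mid T[I])$. There are $2^{n-d}n!=\mu/q$ schemes.

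Let $h=\lceil\log n\rceil$. By (6) and Markov's inequality, with high probability at least half of the schemes have $\operatorname{nul}N_s\le h$. By Lemma 5 with $a$ a unit vector, each such $N_s$ can be made invertible by at most $h$ sign changes. So at least a fraction $\frac12(n+1)^{-h}$ of all schemes have $N_s$ invertible. Only a fraction $2^{-(n-d)}$ have zero sign vector. Consequently, with high probability,
$$\lambda\ge\mu\,2^{-O(\log^2n)}\ge\mu^{2/3}.\tag{9}$$

*Distant pairs.* Condition on $T[I]$, and let $s,s'$ be regular schemes with $\operatorname{rk}(N_s+N_{s'})\ge6d$. The symmetric matrix
$$\Theta=N_s^{-1}+N_{s'}^{-1}=N_s^{-1}(N_s+N_{s'})N_{s'}^{-1}$$
has rank at least $6d$. Let $\Phi$ be the off-diagonal part of
$$E_s+E_{s'}+Y_s^\top N_s^{-1}Y_s+Y_{s'}^\top N_{s'}^{-1}Y_{s'}.$$
Both $E_s+E_{s'}$ and $Y_s+Y_{s'}$ are deterministic. Thus $\Phi$ depends only on the columns $y_a$ $(a\in J)$ of $Y_s$, which are independent and uniform. Both schemes succeed with probability $q\Pr(\Phi=0)$, and
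$$\Phi_{ab}=y_a^\top\Theta y_b+(\text{an affine function of }Y_s).$$

Let $Q$ be a symmetric $J\times J$ matrix with zero diagonal and rank $t$. The quadratic polynomial $g_Q=\sum_{\{a,b\}}Q_{ab}\Phi_{ab}$ has associated bilinear form $Q\otimes\Theta$, of rank at least $6dt$.

A quadratic polynomial $g$ whose bilinear form has rank $r$ satisfies $|\mathbb E(-1)^g|\le2^{-r/2}$. Indeed, the square of this expectation is $\mathbb E_z\mathbb E_y(-1)^{g(y+z)+g(y)}$, and the inner expectation vanishes unless $z$ is in the radical of the form.

There are at most $2^{2dt}$ matrices $Q$ of rank $t$. Fourier inversion gives
$$\Pr(\Phi=0)=q\sum_Q\mathbb E(-1)^{g_Q}\le q\Big(1+\sum_{t\ge1}2^{2dt-3dt}\Big)=(1+o(1))q.$$
Distant pairs therefore contribute at most $(1+o(1))\lambda^2$ to $\mathbb E(Z^2\mid T[I])$.

*Close pairs.* Ordered pairs of distinct successful schemes with $\operatorname{rk}(N_s+N_{s'})<6d$ map injectively to pairs of signed orders satisfying
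$$1\le\operatorname{rk}(L_\sigma+L_{\sigma'})\le8d,\qquad\operatorname{nul}M_\sigma=\operatorname{nul}M_{\sigma'}=d.$$
Adding a diagonal matrix to $A_T$ only translates all sign vectors, so it does not change the number of such pairs. Add a uniformly random diagonal matrix, which makes every $M_\sigma$ uniform. By Corollary 7 and Lemma 10, the unconditional expected number of these pairs is at most
$$32\mu\sum_{j=1}^{8d}(2n+2)^{4j}\,2^{-d\min(j,d)/100}\le32\mu\sum_{j\ge1}\big((2n+2)^42^{-d/800}\big)^j=o(\mu).$$
By Markov's inequality, with high probability their expected number given $T[I]$ is at most $\mu$.

Combining these estimates with (9), with high probability $T[I]$ satisfies
$$\mathbb E(Z^2\mid T[I])\le\lambda+\mu+(1+o(1))\lambda^2=(1+o(1))\lambda^2.$$
Chebyshev's inequality gives $\Pr(Z=0)=o(1)$. ∎

## 5. An upper bound for every tournament

We construct kernel vectors of $M_\sigma$ in rounds. Each round chooses about $\frac12\log k$ random vectors, where $k$ vertices remain unordered. It then orders about half of those vertices along an Euler tour. Loops are allowed in the multigraphs below and contribute two to the degree.

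**Lemma 11.** *Let $a_v,b_v$ $(v\in S)$ be linear functionals on a finite binary vector space $\mathcal X$. Suppose the functionals $a_v+b_v$ span a space of dimension at least $4^{d+1}$. Then there are $x^1,\dots,x^d\in\mathcal X$ such that the multigraph on $\mathbb F_2^d$ with, for each $v\in S$, an edge joining*
$$\alpha_v=(a_v(x^i))_{i\le d}\quad\text{and}\quad\beta_v=(b_v(x^i))_{i\le d}$$
*is connected and has all degrees even.*

*Proof.* Choose the $x^i$ independently and uniformly. Let $\Gamma_i$ be the multigraph on $\mathbb F_2^i$ defined by the first $i$ vectors. The single vertex of $\Gamma_0$ has even degree.

Suppose that $\Gamma_i$ has even degrees. Then so does $\Gamma_{i+1}$, provided that at each vertex of $\Gamma_i$ the functionals of the incident edge-ends sum to zero on $x^{i+1}$. These are $2^i$ homogeneous linear conditions. Thus $\Gamma_d$ has even degrees with probability at least $\prod_{i<d}2^{-2^i}>2^{-2^d}$.

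Put $\ell=2\cdot4^d$. Choose $v_1,\dots,v_\ell$ successively so that $a_{v_j}+b_{v_j}$ is outside the span $W_j$ of all $a_{v_h},b_{v_h}$ with $h<j$. This is possible because $\dim W_j<4^{d+1}$. After exchanging the names of $a_{v_j}$ and $b_{v_j}$ if necessary, $b_{v_j}\notin W_j+\langle a_{v_j}\rangle$. So $\beta_{v_j}$ is uniform given $\alpha_{v_j}$ and the ends of the edges $v_1,\dots,v_{j-1}$.

Each of these edges therefore crosses a fixed nontrivial cut with conditional probability at least $2^{-d}$. Hence $\Gamma_d$ is disconnected with probability at most
$$2^{2^d}(1-2^{-d})^\ell\le2^{2^d}e^{-2\cdot2^d}<2^{-2^d}.$$
Some choice of vectors therefore has both properties. ∎

Fix a tournament $T$ on $V$. A *prefix* is a set $I\subseteq V$ with a signed order. All signed orders of $V$ that begin with this prefix give the same rows and columns of $M=M_\sigma$ indexed by $I$. With $K=V\setminus I$, we may therefore define
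$$R(I)=\{M[K,I]x:\ x\in\ker M[I,I]\}\subseteq\mathbb F_2^K.$$

**Lemma 12.** *Let $k=|K|$ be sufficiently large and suppose $\dim R(I)\le\sqrt k$. Put*
$$d=\left\lfloor\tfrac12\log\frac{k}{\log k}\right\rfloor,\qquad k'=\left\lfloor\frac k2-\frac{3k}{\log k}\right\rfloor.$$
*The prefix extends to a prefix $I'=I\cup S$, with $|S|=k-k'$, such that:*

1. *there are $d$ vectors supported on $I'$, with linearly independent restrictions to $S$, that lie in $\ker M_\sigma$ for every $\sigma$ beginning with $I'$;*
2. $\dim R(I')\le\sqrt{k'}$.

*Proof.* Choose $S\subseteq K$ of size $k-k'$ so that restriction to $S$ is injective on $R(I)$. Put $K'=K\setminus S$. Let $\mathcal X$ be the space of vectors $x$ supported on $I\cup S$ that satisfy
$$(Mx)_v=0\ \ (v\in I),\qquad(A_Tx)_v=0\ \ (v\in K'),\qquad\sum_{v\in I}x_v=\sum_{v\in S}x_v=0.\tag{10}$$

A vector $y\in\mathbb F_2^S$ extends to a solution of the first group of equations exactly when $M[I,S]y\perp\ker M[I,I]$. Equivalently, $y\perp R(I)|_S$. There are $k'+2$ further equations, so the projection of $\mathcal X$ to $\mathbb F_2^S$ has dimension at least
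$$(k-k')-\sqrt k-(k'+2)\ge\frac{4k}{\log k}\ge4^{d+1}.$$

Apply Lemma 11 with $a_v(x)=(A_Tx)_v$ and $b_v(x)=a_v(x)+x_v$. The resulting multigraph is connected, so the vectors $\alpha_v+\beta_v$ span $\mathbb F_2^d$. Thus $x^1,\dots,x^d$ have independent restrictions to $S$.

Take an Euler tour starting at $0$, and order $S$ as its edges are traversed. Set $\varepsilon_v=0$ if edge $v$ is traversed from $\alpha_v$ to $\beta_v$, and $\varepsilon_v=1$ otherwise. A loop may be given either direction. Computing the starting point of edge $v$ in two ways gives
$$\sum_{u\in S,\ u<v}x^i_u=(A_Tx^i)_v+\varepsilon_vx^i_v .$$
Together with (10), this shows that $M_\sigma x^i=0$ for every continuation $\sigma$. So every such tour satisfies the first assertion.

Among these tours, choose one that minimises the nullity of $N'=M[I',I']$. Suppose a consecutive segment of the tour, with edge set $J$, starts and ends at the same vertex. Reversing it gives another tour and adds $\mathbf 1_J\mathbf 1_J^\top$ to $N'$. By Lemma 5 and minimality, $\sum_{v\in J}x_v=0$ for every $x\in\ker N'$.

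For each $x\in\ker N'$, the running sum of $x$ along the tour is therefore a function $g$ of the current vertex alone. Thus $x_v=g(\alpha_v)+g(\beta_v)$ for $v\in S$. It follows that the projection of $\ker N'$ to $\mathbb F_2^S$ has dimension at most $2^d$.

If $x\in\ker N'$ vanishes on $S$, then $M[K,I]x_I$ belongs to $R(I)$ and vanishes on $S$. By the choice of $S$, it is zero. Hence $\dim R(I')\le2^d\le\sqrt{k/\log k}\le\sqrt{k'}$. ∎

**Proof of Theorem 3.** Start with the empty prefix. Apply Lemma 12 until $k$ falls below an absolute constant, and then complete the signed order arbitrarily. The kernel vectors from all rounds are linearly independent, because those from earlier rounds vanish on the current set $S$.

There are at most $\log n$ rounds. In each round $\log k-\log k'=1+O(1/\log k)$, so
$$\tfrac14\big(\log^2k-\log^2k'\big)\le\tfrac12\log k+O(1)\le d+O(\log\log n).$$
Summing over the rounds gives $\operatorname{nul}M_\sigma\ge\frac14\log^2n-O(\log n\log\log n)$. Lemma 4 completes the proof. ∎
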